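\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Gr}{G_{n,r}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{{\rm ex}}
\newcommand{\E}{\mathbb E}
\newcommand{\by}{\mathbf y}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{\sc Theorem}
\newtheorem{proposition}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{conj}[thm]{\sc Conjecture}

\title{The least modular regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and Skerman asked whether some regular graphs are less modular than random ones, and whether the minimum modularity of cubic graphs tends to $2/3$.

We show that random regular graphs are asymptotically extremal when the number of parts is large. For fixed $r\ge3$ and large $k$, every large $r$-regular graph on $n$ vertices can be split into $k$ equal parts by cutting
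\[ \Big(\frac r2-1-\frac{h_r+o(1)}{\log k}\Big)n \]
edges, where $h_r=\log(r+1)-\frac r2\log\frac{r+1}{r-1}$, and a random $r$-regular graph needs this many. This determines both the minimum and the typical modularity at high resolution up to the second-order term, and shows that they agree.

We also answer the question on cubic graphs: every large cubic graph has modularity greater than $0.70$. The best published lower bound, even for random cubic graphs, was $0.667026$.
\end{abstract}

\section{Introduction and Statement of Results}

A high modularity score is evidence of community structure only if a structureless network would not score as well. There are two natural baselines: the modularity of a random graph with the given degrees, and the modularity which those degrees force on every graph. McDiarmid and Skerman~\cite{MS} studied both for regular graphs. They asked how far apart the two are, and whether one can construct regular graphs which are less modular than random ones.

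The difficulty is to find, in an arbitrary graph, a partition as good as the best partition of a random graph. In this paper we do so, for every fixed degree, when there are many parts. For ordinary modularity we do not settle whether the two baselines coincide. We do raise the deterministic baseline for small degrees above the published lower bounds for the random one.

\subsection{Modularity and section width}

For a graph $G$ with $m\ge1$ edges, a vertex partition $\cA$ and a \emph{resolution} $\gamma>0$, put
\[ q^\gamma_\cA(G)=\frac1m\sum_{A\in\cA}e(A)-\frac{\gamma}{4m^2}\sum_{A\in\cA}{\rm vol}(A)^2,
\qquad q^*_\gamma(G)=\max_\cA q^\gamma_\cA(G). \]
Here $e(A)$ counts the edges inside $A$, and ${\rm vol}(A)$ is the sum of the degrees in $A$. The case $\gamma=1$ is the \emph{modularity} $q^*(G)$ of Newman and Girvan~\cite{NG}. The parameter $\gamma$ is due to Reichardt and Bornholdt~\cite{RB}; one increases it in order to look for smaller communities.

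A \emph{$k$-section} is a partition into $k$ parts whose sizes differ by at most 1. The \emph{$k$-section width} $w_k(G)$ is the least number of edges between the parts of a $k$-section.

We follow the notation of~\cite{MS}. Thus $\cG(n,r)$ is the set of $r$-regular graphs on $\{1,\dots,n\}$, with $rn$ even, $\Gr$ is a uniformly random member, and $q_r^-(n)$ is the minimum of $q^*(G)$ over $\cG(n,r)$. `Whp' means with probability tending to 1 as $n\to\infty$. Logarithms are natural.

\subsection{Partitions with many parts}

By cutting up a spanning tree, we can split a connected regular graph into small parts which contain about $n$ edges in total. This accounts for the bound $q_r^-(n)\ge 2/r-o(1)$ of~\cite{MS}. Each further edge kept inside a part closes a cycle. Our main theorem says how many such edges can always be kept. Let
\[ h_r=\log(r+1)-\frac r2\log\frac{r+1}{r-1}. \]
This number is positive for $r\ge3$, and $h_3=\frac12\log 2$. It is the exponential growth rate of the expected number of 2-regular subgraphs of $\Gr$; see~\cite{MM,MaSe}.

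\begin{theorem}\label{thm.section}
Let $r\ge3$ and $\delta>0$. For each sufficiently large fixed $k$ the following hold.

(a) If $n$ is sufficiently large, then every $G\in\cG(n,r)$ satisfies
\[ w_k(G)\le\Big(\frac r2-1-\frac{h_r-\delta}{\log k}\Big)n . \]

(b) Whp
\[ w_k(\Gr)\ge\Big(\frac r2-1-\frac{h_r+\delta}{\log k}\Big)n . \]
\end{theorem}

Part (a), which is the substance of the theorem, assumes nothing about girth or expansion. It follows that at high resolution the two baselines agree to second order.

\begin{theorem}\label{thm.res}
Let $r\ge3$ and $\delta>0$, and let $\gamma$ be fixed and sufficiently large. Then whp
\[ \frac2r\Big(1+\frac{h_r-\delta}{\log\gamma}\Big)\;\le\;\min_{G\in\cG(n,r)}q^*_\gamma(G)\;\le\; q^*_\gamma(\Gr)\;\le\;\frac2r\Big(1+\frac{h_r+\delta}{\log\gamma}\Big). \]
\end{theorem}

Earlier comparisons of this kind concern large degree, and match the random graph only up to a constant or logarithmic factor. Alon's bound on bisection width~\cite{Alon} has the same order $\sqrt r\,n$ in its second term as the value for $\Gr$ found by Dembo, Montanari and Sen~\cite{DMS}. The resulting bounds $c/\sqrt r$ on modularity appear in~\cite{MS}, and were extended to irregular graphs in~\cite{AKS}. Janzer, Sudakov and Tomon~\cite{JST} proved that every graph of large average degree contains a dense subgraph which is, up to a polylogarithmic factor, as small as in a random graph.

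At fixed degree there are two obstacles to a sharp result. First, the usual way of finding short cycles is the Moore bound~\cite{AHL}, which loses a factor 2. Second, we must remove small subgraphs repeatedly until the whole graph is used up. What remains is irregular, and the value of later subgraphs depends on how the earlier ones were chosen.

We control this with a potential function: the Bethe approximation to the logarithm of the number of systems of disjoint paths and cycles. It starts at about $h_rn$. We show that in every graph of bounded degree it can be spent at a price of about $\log k$ for each cycle kept (Proposition~\ref{prop.spend}).

\subsection{Cubic graphs and other small degrees}

It was asked in~\cite[Section 7]{MS} whether $q_3^-(n)\to2/3$. Lichev and Mitsche~\cite{LM} proved the conjecture from the same section that \emph{random} cubic graphs stay away from $2/3$, by showing that $q^*(G_{n,3})\ge0.667026$ whp. This is the lower bound recorded in the survey~\cite{MSsurvey}.

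For maximum degree 3 we have an explicit form of Theorem~\ref{thm.section}(a). The \emph{excess} $\ex(G)$ is the sum of $\max\{0,e(C)-|C|\}$ over the components $C$ of $G$. For a cubic graph it equals $n/2$.

\begin{theorem}\label{thm.cubic}
Fix a real number $\Lambda\ge2$ and an integer $k$ with $2\le k\le 1+\frac23(1-\frac1\Lambda)(2^\Lambda-1)$. Every $n$-vertex graph $G$ with maximum degree at most $3$ satisfies
\[ w_k(G)\le\Big(1-\frac1\Lambda\Big)\ex(G)+o(n). \]
\end{theorem}

\begin{cor}\label{cor.min}
For each $r\ge3$ we have $\liminf_n q_r^-(n)>2/r$. Further,
\[ \liminf_n q_3^-(n)\ge\frac{17}{24}-\frac1{149}>0.7016,
\qquad
\liminf_n q_r^-(n)\ge\frac{36}{17r}-\frac1{149}\quad(r\ge4). \]
\end{cor}

Thus the answer to the question is no. Table~\ref{tab} compares these values with those in~\cite{MS}. Every sufficiently large cubic graph has a partition scoring more than the value $0.679$ which the Louvain method achieved there on random cubic graphs with $10000$ vertices.

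\begin{table}[h]
\[
\begin{array}{lccccccc}
r & 3&4&5&6&7&8&9\\ \hline
\text{all large graphs, Corollary~\ref{cor.min}} &0.701&0.522&0.416&0.346&0.295&0.257&0.228\\
\text{random graphs, from \cite{MS}} &0.666&0.499&0.399&0.333&0.285&0.249&0.226
\end{array}
\]
\caption{Lower bounds on the modularity of $r$-regular graphs.}\label{tab}
\end{table}

\noindent\emph{Plan of the paper}

Section~\ref{sec.all} proves Theorem~\ref{thm.section}(a). Section~\ref{sec.random} treats random graphs, and completes the proofs of Theorems~\ref{thm.section} and~\ref{thm.res}. Section~\ref{sec.cubic} proves Theorem~\ref{thm.cubic} by a separate argument and deduces Corollary~\ref{cor.min}. We end with some open problems.

\section{Proofs for arbitrary regular graphs}\label{sec.all}

Throughout this section $r\ge3$ is fixed and all graphs have maximum degree at most $r$. We write $|H|$ for the number of vertices of $H$. The \emph{cycle rank} $\mu(H)$ is $e(H)-|H|$ plus the number of components. The \emph{core} of $H$ is its maximal subgraph of minimum degree at least 2. All walks are non-backtracking.

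\subsection{The potential}

Fix $0<a\le1$. For a list $\by=(y_1,\dots,y_j)$, possibly empty, let
\[ z(\by)=1+a\sum_i y_i+\sum_{i<l}y_iy_l,\qquad f(\by)=\frac{a+\sum_i y_i}{z(\by)} . \]
Appending an entry $y$ to the list gives
\begin{equation}\label{eq.append}
z(\by,y)=z(\by)\,(1+yf(\by)).
\end{equation}
If $j\le r$ and the entries lie in $[0,1]$, then $1\le z(\by)\le r^2$.

For $a=0$, iterating $f$ is the belief propagation scheme used to count cycles by Marinari, Monasson and Semerjian~\cite{MMS,MaSe}. Taking $a>0$ allows paths as well, with weight $a$ for each end. This choice is suggested by Wagner's zero-free regions for such subgraph counts~\cite{Wagner}. We need only the following direct calculation.

\begin{lemma}\label{lem.contract}
Let $j\le r-1$ and $\by\in(0,1]^j$. Then $a/r^2\le f(\by)\le1$, and
\[ \sum_{i=1}^j\Big|\frac{\partial\log f}{\partial\log y_i}\Big|\le\theta:=\sqrt{1-a/r}. \]
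\end{lemma}

\begin{proof}
Put $y_0=a$, $A=\sum_{i\ge0}y_i$ and $Q=\sum_{0\le i<l}y_iy_l$. Then $z=1+Q$ and $f=A/z$, and the lower bound on $f$ is clear. The function $1-A+Q$ is affine in each of $y_0,\dots,y_j$. At a 0--1 vector with $s$ ones it equals $(s-1)(s-2)/2\ge0$. Hence $f\le1$.

Let $p_i=y_i/A$ and $D_i=A(A-y_i)$. The $i$th derivative in the statement equals $p_i(1-D_i/z)$. Under the distribution $(p_i)_{i\ge0}$, the variable $D$ has mean $2Q$ and variance $\sum_{i<l}y_iy_l(y_i-y_l)^2\le Q$. Therefore
\[ \sum_{i\ge0}p_i(z-D_i)^2\le(1-Q)^2+Q\le z^2 . \]
By Cauchy--Schwarz the sum in the statement is at most $\sqrt{1-p_0}$, and $p_0\ge a/r$.
\end{proof}

For a graph $H$, consider the equations
\begin{equation}\label{eq.bp}
y_{v\to u}=f\big((y_{w\to v})_{w\in N(v)\setminus\{u\}}\big),
\end{equation}
one for each ordered pair of adjacent vertices. By Lemma~\ref{lem.contract}, the right side is a contraction in the supremum norm on the logarithms. So there is a unique solution with values in $[a/r^2,1]$, and we call these values the \emph{messages}. Iterating the contraction also shows that $y_{w\to v}$ is determined, up to an error $O_{r,a}(\theta^R)$, by the tree of walks which start with the step from $v$ to $w$ and have at most $R$ edges.

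Let $z_v$ be the value of $z$ on the list of all messages into $v$. Let $z_{v\to u}$ be its value on that list with $y_{u\to v}$ omitted, and let $z_{uv}=1+y_{u\to v}y_{v\to u}$. By~\eqref{eq.append},
\begin{equation}\label{eq.zz}
z_v=z_{v\to u}\,z_{uv}.
\end{equation}
Our potential is the Bethe free energy
\[ B(H)=\sum_{v\in V(H)}\log z_v-\sum_{uv\in E(H)}\log z_{uv}. \]

If $H$ is $r$-regular, then all messages have a common value $y\le1$, which satisfies
\[ 1+a(r-1)y+\tbinom{r-1}2y^2=r-1+a/y . \]
The left side is thus at least 2, so $y$ stays away from 0 as $a\to0$. It follows that $y^2\to2/(r-1)$. Hence, for every $r$-regular graph $H$,
\begin{equation}\label{eq.start}
\frac{B(H)}{|H|}=\log\Big(1+ary+\tbinom r2y^2\Big)-\frac r2\log(1+y^2)\;\longrightarrow\; h_r\qquad\text{as }a\to0 .
\end{equation}

Here is the main step, which does not require regularity.

\begin{proposition}\label{prop.spend}
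Let $0<\delta<1$. Choose $a$ sufficiently small, then $k$ sufficiently large, and then $n$ sufficiently large. Every graph $H$ with at most $n$ vertices contains disjoint vertex sets $S_1,S_2,\dots$, each of size at most $n/k$, such that
\[ \sum_i\mu(H[S_i])\ge\frac{B(H)-\delta n}{(1+\delta)\log k}. \]
\end{proposition}

We first find the cost of deleting one vertex.

\begin{lemma}\label{lem.cost}
(a) For each vertex $v$ of $H$ we have $0\le B(H)-B(H-v)\le r$.

(b) For each $\xi>0$ there is $R=R(r,a,\xi)$ with the following property. Suppose that $H$ has no cycle with at most $R$ edges. Let $uv$ be an edge, and let $Z$ be a vertex set containing $u$ but not $v$. Suppose that every walk from $v$ with at most $R$ edges, whose first step is not to $u$, avoids $Z$. Then
\[ B(H-Z)-B(H-Z-v)\le\log z_{v\to u}+\xi, \]
where $z_{v\to u}$ is computed in $H$.
\end{lemma}

\begin{proof}
Give each edge at $v$ a weight $t\in[0,1]$. By this we mean that the two messages on such an edge $vw$ are multiplied by $t$ whenever they are arguments of $z$ or $f$, and that $z_{vw}$ becomes $1+ty_{v\to w}y_{w\to v}$. The equations are still given by a contraction, so their solution depends smoothly on $t$. The resulting potential $B(t)$ has $B(0)=B(H-v)$ and $B(1)=B(H)$.

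By~\eqref{eq.append} and~\eqref{eq.bp}, the partial derivative of the potential with respect to each message vanishes at the solution. Only the explicit dependence on $t$ remains, and~\eqref{eq.append} gives
\[ B'(t)=\sum_{w\in N(v)}\frac{y_{v\to w}y_{w\to v}}{1+ty_{v\to w}y_{w\to v}}=\frac{\partial}{\partial t}\log z(t\by). \]
Here $\by$ is the list of messages into $v$ at weight $t$, held fixed in the last derivative. Each summand lies in $[0,1]$, which proves (a).

For (b), apply this formula in $H-Z$. The walks specified in the statement neither meet $Z$ nor return to $v$. So for every $t$ the list $\by$ is within $O_{r,a}(\theta^R)$ of the list $(y_{w\to v})_{w\ne u}$ computed in $H$. Integrating over $t$ gives $\log z_{v\to u}+O_{r,a}(\theta^R)$.
\end{proof}

\subsection{Edge lengths and the growth of balls}

Lemma~\ref{lem.cost} suggests giving the edge $uv$ the \emph{length}
\[ \ell_{uv}=\tfrac12(\log z_{u\to v}+\log z_{v\to u}). \]
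From now until the end of Section~\ref{sec.all}, lengths and distances are measured with $\ell$, unless we explicitly count edges. For a walk or subgraph $P$, let $\ell(P)$ be its total length.

We have $\ell_{uv}\le2\log r$. Also $\ell_{uv}\ge\ell_0:=a^2/(4r^2)$ unless $uv$ is a component by itself, since a further neighbour of $v$ makes $z_{v\to u}\ge1+a^2/r^2$. By~\eqref{eq.zz}, a walk $P=v_0v_1\cdots v_j$ satisfies
\begin{equation}\label{eq.tele}
\Big|\sum_{i=1}^j\log z_{v_i\to v_{i-1}}-\ell(P)\Big|=\tfrac12|\log z_{v_j}-\log z_{v_0}|\le\log r .
\end{equation}

Write~\eqref{eq.bp} as $y_{v\to u}=(a+\sum_w y_{w\to v})/z_{v\to u}$, and substitute repeatedly. The term $a$ is at least a proportion $a/r$ of each numerator, so the remainder after $j$ rounds is at most $(1-a/r)^j$. Thus
\[ y_{v\to u}=a\sum_P\prod_i \frac1{z_{v_i\to v_{i-1}}}, \]
summed over the walks $P=v_0v_1\cdots$ with $v_0=u$ and $v_1=v$. Summing over the same walks and using~\eqref{eq.tele}, we obtain
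\begin{equation}\label{eq.walks}
\frac{y_{v\to u}}{ar}\le\sum_Pe^{-\ell(P)}\le\frac ra,
\qquad
\sum_{P\text{ has more than }j\text{ edges}}e^{-\ell(P)}\le\frac ra\Big(1-\frac ar\Big)^j .
\end{equation}
In particular, with $K=2r^2/a$, every vertex $u$ satisfies
\begin{equation}\label{eq.upper}
\sum_{P\text{ starts at }u}e^{-\ell(P)}\le K .
\end{equation}
So at most $Ke^x$ walks of length at most $x$ start at $u$. The next lemma shows that this growth rate is nearly attained as long as some potential is left.

\begin{lemma}\label{lem.growth}
Let $0<\delta,\eta<1$. Choose $a$ sufficiently small and then $L$ sufficiently large. Suppose that $|H|\le n$, that $B(H)\ge\delta n$, and that $H$ has no cycle of length at most $L$. Then at least $a^7n/(2K)$ vertices $v$ have at least $e^{(1-\eta)L/2}$ vertices within distance $L/2$.
\end{lemma}

\begin{proof}
The proof has three steps.

\smallskip\noindent\emph{Step 1: many vertices receive three large messages.}
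Write $B(H)=\sum_v b_v$, where $b_v=\log z_v-\frac12\sum_{u\in N(v)}\log z_{uv}$. Let $y^{(3)}_v$ be the third largest message into $v$, or 0 if $v$ has degree less than 3. If $u_1$ and $u_2$ send the two largest messages, then~\eqref{eq.zz} gives
\[ b_v\le\tfrac12(\log z_{v\to u_1}+\log z_{v\to u_2})\le r^2(a+y_v^{(3)}). \]
The last bound holds also when $v$ has degree at most 1. Put $\tau=\delta/(3r^2)$ and take $a\le\tau$. Since $B(H)\ge\delta n$, at least $\tau n$ vertices have $y_v^{(3)}\ge\tau$. At such a vertex, $u=u_1$ satisfies
\[ y_{u\to v}\ge\tau,\qquad y_{v\to u}\ge\tau/r^2,\qquad \ell_{uv}\ge\tau^2/4 . \]

\smallskip\noindent\emph{Step 2: growth at one bounded scale.}
A walk starting $u,v$ and a walk starting $v,u$ can be joined along the edge $uv$ to form a single walk. Hence, by~\eqref{eq.walks} and Step 1, the sum over all walks in $H$ satisfies
\[ \sum_P\ell(P)e^{-\ell(P)}\ge\sum_{uv\in E(H)}\ell_{uv}\,\frac{y_{u\to v}y_{v\to u}}{(ar)^2}\ge\frac{\tau^5}{8r^4}\cdot\frac n{a^2}. \]
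Walks of length at most $a^{-1/2}$ contribute at most $a^{-1/2}Kn=O(a^{-3/2})n$, by~\eqref{eq.upper}. Walks with more than $a^{-2}$ edges contribute at most $n$ when $a$ is small, by~\eqref{eq.walks}. So for small $a$ the remaining walks contribute at least $n$. Group these according to $\lceil\ell(P)\rceil$. We find an integer $c$ with $a^{-1/2}\le c\le a^{-3}$ such that at least $a^7e^cn$ non-trivial walks have length at most $c$.

Let $\Gamma$ be the graph on $V(H)$ in which distinct vertices are adjacent when their distance is at most $c$. We may assume $L\ge2c$, so that distinct walks of length at most $c$ from a given vertex have distinct ends. Then $\Gamma$ has at least $a^7e^cn/2$ edges, and its maximum degree is at most $Ke^c$. Repeatedly delete vertices of degree less than $D=a^7e^c/4$. At least $Dn$ edges survive. We are left with a set $V'$ such that $|V'|\ge a^7n/(2K)$ and $\Gamma[V']$ has minimum degree at least $D$.

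\smallskip\noindent\emph{Step 3: growth at all scales.}
Fix $v\in V'$. Let $T$ be the universal cover of the component of $v$, with its inherited lengths and with a root $o$ above $v$. Let $M$ be the 0--1 matrix which records the pairs of nodes of $T$ at distance at most $c$. We bound its operator norm by the Schur test, with the function $g(x)=e^{-d(o,x)/2}$.

Suppose that $d(x,x')\le c$, and let $m$ be the last common ancestor of $x$ and $x'$. Then
\[ g(x')/g(x)=e^{(d(x,m)-d(m,x'))/2}\le e^{c/2}e^{-d(m,x')} . \]
Given $x$, there are at most $2+c/\ell_0$ choices for $m$. By~\eqref{eq.upper}, for small $a$,
\[ \|M\|\le(2+c/\ell_0)Ke^{c/2}\le a^{-7}e^{c/2}. \]

Let $X_j$ be the set of nodes which lie above $V'$ and within distance $jc$ of $o$. Each node of $X_j$ has at least $D$ nodes of $X_{j+1}$ within distance $c$. Therefore $D|X_j|\le\|M\|\sqrt{|X_j||X_{j+1}|}$, and
\[ |X_{j+1}|\ge\tfrac1{16}a^{28}e^c|X_j|\ge e^{(1-\eta/2)c}|X_j| . \]
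The last inequality holds for small $a$ because $c\ge a^{-1/2}$. Take $j=\lfloor L/(2c)\rfloor$. For large $L$ we get $|X_j|\ge e^{(1-\eta)L/2}$. Since $H$ has no cycle of length at most $L$, the nodes of $X_j$ lie above distinct vertices.
\end{proof}

\subsection{Small subgraphs with many cycles}

Two balls of radius $L/2$ need not meet until $e^{L/2}$ is comparable with the number of available vertices; this is the factor 2 in the Moore bound. We avoid the loss by choosing the ends of our paths at random.

\begin{lemma}\label{lem.moore}
Let $0<\delta<1$ and $0<\eta<1/10$. Choose $a$ sufficiently small, then $L$ sufficiently large, and then $n$ sufficiently large. If $|H|\le n$ and $B(H)\ge\delta n$, then $H$ has a non-empty subgraph $J$ of minimum degree at least $2$ such that
\[ |J|\le ne^{-(1-4\eta)L}\qquad\text{and}\qquad\ell(J)\le(1+\eta)L\,\mu(J). \]
\end{lemma}

\begin{proof}
A cycle of length at most $L$ has at most $L/\ell_0$ vertices, and would serve as $J$. So assume that there is none. Call each vertex a \emph{hub} independently with probability $p=e^{-(1-3\eta)L}$. A \emph{link} is a path of length at most $L$ between two distinct hubs. Let $Y$ be the number of vertices which lie on links.

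Consider one of the vertices $v$ given by Lemma~\ref{lem.growth}. The walks of length at most $L/2$ from $v$ form a tree in $H$ with at least $N=e^{(1-\eta)L/2}$ vertices. Remove those at distance at most $\eta L$ from $v$. By~\eqref{eq.upper}, at most $Ke^{\eta L}$ vertices are removed, and each remaining subtree has at most $Ke^{(1/2-\eta)L}$ vertices. Both numbers are $o(N)$ as $L\to\infty$. So the subtrees can be divided into two groups, each with at least $N/3$ vertices.

Since $pN\le1$, both groups contain a hub with probability at least $(pN/6)^2=pe^{2\eta L}/36$. In that case some link passes within distance $\eta L$ of $v$. Each vertex is within distance $\eta L$ of at most $Ke^{\eta L}$ vertices $v$, so
\[ \E Y\ge\frac{a^7}{72K^2}\,pn\,e^{\eta L}. \]
By Chebyshev's inequality, outcomes with more than $2pn$ hubs have probability at most $1/(pn)$, and so contribute at most $1/p$ to $\E Y$. We may therefore fix an outcome with at most $2pn$ hubs and with $Y\ge pne^{\eta L/2}$.

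Start with the edgeless graph on the hubs, and repeatedly add a link which contains a new vertex. Both ends of the link are already present, so the number of edges minus the number of vertices rises by at least 1. Each step adds length at most $L$, and adds at most $L/\ell_0$ vertices. We can perform $m=\lceil2pn(1+1/\eta)\rceil$ steps, because for large $L$
\[ 2pn+mL/\ell_0<pne^{\eta L/2}\le Y . \]
The resulting graph has fewer than $pne^{\eta L/2}$ vertices, length at most $mL$, and cycle rank at least $m-2pn\ge m/(1+\eta)$. Let $J$ be its core.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.spend}]
It suffices to show that whenever $|H|\le n$ and $B(H)\ge\delta n$, there is a non-empty set $S$ with $|S|\le n/k$ and
\begin{equation}\label{eq.step}
B(H)-B(H-S)\le(1+\delta)\,\mu(H[S])\log k .
\end{equation}
For we may then delete such sets in turn until the potential drops below $\delta n$, and add up the inequalities.

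Choose $0<\eta<1/10$ with $(1+\eta)(1+2\eta)\le(1+\delta)(1-5\eta)$. Take $a$ small enough for Lemma~\ref{lem.moore}, and take $R$ from Lemma~\ref{lem.cost} with $\xi=\eta\ell_0$. Put $L=(\log k)/(1-5\eta)$. Below, implicit constants may depend on $r$, $a$ and $R$, but not on $k$ or $n$.

If $H$ has a cycle with at most $R$ edges, its vertex set satisfies~\eqref{eq.step} for large $k$, by Lemma~\ref{lem.cost}(a). So assume that there is none. Let $J$ be given by Lemma~\ref{lem.moore}, and let $S^+$ be the set of vertices which can be reached from $J$ using at most $R$ edges. Then
\[ |S^+|\le r^{R+1}|J|\le r^{R+1}e^{-\eta L}n/k\le n/k . \]
Write $\mu^+=\mu(H[S^+])$. If $\mu^+\log k\ge r|S^+|$, then $S=S^+$ works, again by Lemma~\ref{lem.cost}(a). So assume that $\mu^+=O(|J|/\log k)$. We show that $S=V(J)$ works.

Let $J^+$ be the core of $H[S^+]$, which contains $J$. Let $Q$ consist of the vertices of degree at least 3 in $J^+$, together with one vertex from each component of $J$. Then $|Q|\le3\mu^+$. The graph $J-Q$ is a disjoint union of at most $r|Q|$ paths, each joined in $J$ to $Q$ at both ends. Delete the vertices of $Q\cap V(J)$ first. Then delete these paths one after another, each in its natural order.

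Consider such a path $v_1\cdots v_j$, preceded in $J$ by $v_0\in Q$. Call $v_i$ \emph{plain} if $Q$ cannot be reached from it using at most $R$ edges. Suppose that $v_i$ is plain. Take a walk from $v_i$ with at most $R$ edges which ends in $J$ and whose first step is not to $v_{i-1}$. It is a path in $H[S^+]$ between two vertices of the core, so it lies in $J^+$. All its vertices have degree 2 in $J^+$, so it runs along $v_i,v_{i+1},\dots$. In particular it does not end at a vertex deleted before $v_i$. Hence Lemma~\ref{lem.cost}(b) applies, and deleting $v_i$ lowers the potential by at most $\log z_{v_i\to v_{i-1}}+\xi$.

There are $O(|Q|)$ other vertices in $J$, and each costs at most $r$. We sum along the paths using~\eqref{eq.tele}, and note that $\ell(J)\ge\ell_0|J|$. For large $k$ this gives
\[ B(H)-B(H-V(J))\le\ell(J)+\eta\ell_0|J|+O(|J|/\log k)\le(1+2\eta)\ell(J). \]
Finally $\ell(J)\le(1+\eta)L\,\mu(J)$, and~\eqref{eq.step} follows from the choice of $\eta$ and $L$.
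\end{proof}

\subsection{Completing the partition}

The remaining vertices can be attached at almost no cost.

\begin{lemma}\label{lem.merge}
Suppose that every component of $H$ has at least $M$ vertices. Let $s\ge2M$, and let $S_1,S_2,\dots$ be disjoint vertex sets of size at most $s$. Then $V(H)$ has a partition into parts of size at most $(1+rM)s$ which together contain at least $|H|-|H|/M+\sum_i\mu(H[S_i])$ edges.
\end{lemma}

\begin{proof}
Begin with the partition into the components of the graphs $H[S_i]$ and singletons. Call a part \emph{small} if it has fewer than $M$ vertices. Merge adjacent small parts for as long as possible; all parts still have size at most $s$. Each small part now has a neighbouring part which is not small, and we attach it to one such part. The final parts are connected and have sizes between $M$ and $(1+rM)s$. There are at most $|H|/M$ of them, and each part $A$ contains $|A|-1+\mu(H[A])$ edges.
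\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.section}(a)]
Let $\eps>0$ be small, and put $M=\lceil\log^2k\rceil$ and $k'=\lceil k\log^4k\rceil$. Let $H$ be the union of the components of $G$ with at least $M$ vertices. For small $a$, we have $B(H)\ge(h_r-\eps)|H|$ by~\eqref{eq.start}. Apply Proposition~\ref{prop.spend} to $H$ with parameters $\eps$ and $k'$, and then apply Lemma~\ref{lem.merge}.

Make each remaining component $C$ of $G$ a part by itself. For large $k$ it contains $r|C|/2\ge(1+h_r/\log k')|C|$ edges. We obtain a partition of $G$ whose parts have size $O(n/(k\log^2k))$ and contain at least
\[ n-\frac nM+\frac{(h_r-2\eps)n}{(1+\eps)\log k'} \]
edges. List the vertices part by part, and cut the list into a $k$-section. At most $k-1$ parts are split, so we lose $O(n/\log^2k)$ edges. Since $\log k'\sim\log k$ and $G$ has $rn/2$ edges, the result follows on taking $\eps$ small enough.
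\end{proof}

\section{Proofs for random regular graphs and high resolution}\label{sec.random}

Theorem~\ref{thm.section}(b) is immediate from the next lemma. The proof is a first moment calculation, applied to the cores of the parts.

\begin{lemma}\label{lem.random}
Let $r\ge3$ and $\delta>0$, and let $k$ be fixed and sufficiently large. Whp, for every partition of $\Gr$ into parts of size at most $2n/k$, the parts contain at most $n+(h_r+\delta)n/\log k$ edges in total.
\end{lemma}

\begin{proof}
By merging parts of size at most $n/k$, we may assume that there are at most $k+1$ parts. Let the core of the $i$th part have $n_i$ vertices and $m_i=n_i+x_i$ edges, where $x_i\ge0$; we ignore empty cores. Put $N=\sum n_i$, $x=\sum x_i$, $\nu=N/n$ and $m=rn/2$. Deleting a vertex of degree at most 1 does not reduce the number of edges minus the number of vertices. So a partition violating the lemma has $x>(h_r+\delta)n/\log k$.

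We work in the configuration model, which is simple with probability bounded away from zero~\cite{JLR}. Fix the numbers $n_i$ and $m_i$, for which there are polynomially many choices. Choose $N$ vertices, two half-edges at each of them, and $2x$ further half-edges. Then divide the vertices into classes of sizes $n_i$. The number of ways to do this is at most
\[ \binom nN\binom r2^N\binom{2m}{2x}\prod_i(N/n_i)^{n_i}. \]
Suppose that class $i$ has $2m_i$ chosen half-edges for each $i$. Since $(2j-1)!!=\Theta((2j/e)^j)$, the probability that these are paired within their classes is
\[ \frac{(2m-2N-2x-1)!!\,\prod_i(2m_i-1)!!}{(2m-1)!!}=O_k(1)\Big(1-\frac{N+x}m\Big)^{m-N-x}\prod_i\Big(\frac{m_i}m\Big)^{m_i}. \]

We use three estimates. First, $\binom{2m}{2x}\le(em/x)^{2x}$. Second, since $m_i/m\le n_i/n\le2/k$,
\[ n_i\log\frac N{n_i}+m_i\log\frac{m_i}m\le n_i\log\frac Nm+x_i+x_i\log\frac2k . \]
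Third, the function $u\log(u/m)$ is convex and vanishes at 0, so it is superadditive. Thus
\[ (m-N-x)\log\Big(1-\frac{N+x}m\Big)\le(m-N)\log\Big(1-\frac Nm\Big)+x\log\frac mx . \]
Together these show that the logarithm of the expected number of such systems of cores is at most
\begin{equation}\label{eq.first}
n\psi(\nu)-x\Big(\log k-3\log\frac mx-4\Big)+O_k(1),
\end{equation}
where
\[ \psi(\nu)=\nu\log(r-1)-(1-\nu)\log(1-\nu)+\Big(\frac r2-\nu\Big)\log\Big(1-\frac{2\nu}r\Big). \]
The derivative $\psi'(\nu)=\log\frac{(r-1)(1-\nu)}{1-2\nu/r}$ is decreasing, and vanishes at $\nu=r/(r+1)$. The value of $\psi$ there is $h_r$. (As $\psi(0)=0$, this also confirms that $h_r>0$.)

For $x>(h_r+\delta)n/\log k$ we have $\log(m/x)=O(\log\log k)$. So for large $k$ and $n$ the expression~\eqref{eq.first} is at most $-\delta n/2$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.res}]
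In a regular graph the second term of $q^\gamma_\cA$ is $\gamma\sum_A(|A|/n)^2$. For the lower bound, apply Theorem~\ref{thm.section}(a) with $\delta/2$ and $k=\lceil\gamma\log^2\gamma\rceil$. The second term is then $O(1/\log^2\gamma)$, and $\log k\sim\log\gamma$.

For the upper bound, take an optimal partition of $\Gr$. Its score is positive by the lower bound, so $\sum_A(|A|/n)^2\le1/\gamma$. Let $k=\lfloor\gamma/\log^2\gamma\rfloor$. The parts larger than $n/k$ contain at most a proportion $k/\gamma\le1/\log^2\gamma$ of the vertices, and hence at most this proportion of the edges. Break these parts into singletons, and apply Lemma~\ref{lem.random} with $\delta/2$.
\end{proof}

\section{Proofs for cubic graphs and other small degrees}\label{sec.cubic}

For a vertex set $W$, write $\ex(W)$ for $\ex(G[W])$. It equals the maximum of $e(U)-|U|$ over $U\subseteq W$, and so it is increasing in $W$. In degree 3 we can use the excess as our potential, because suppressing the vertices of degree 2 in a core always leaves a cubic multigraph, apart from isolated cycles.

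We grow one part $S$ at a time, by moving sets out of the set $W$ of unassigned vertices. Such moves resemble the helpful sets used for bisections by Monien and Preis~\cite{MP}, and the short paths added by Lichev and Mitsche~\cite{LM}. We find them in the universal cover. We then bring them back by taking level sets, a standard device for supermodular functions; compare Ruozzi~\cite{Ruozzi}.

\begin{lemma}\label{lem.move}
For $\eps>0$ and $\lambda_0\ge1$ there is a constant $C$ with the following property. Let $G$ have maximum degree at most $3$, and let $S$ and $W\ne\emptyset$ be disjoint vertex sets. Suppose that $1\le\lambda\le\lambda_0$ and
\begin{equation}\label{eq.cond}
2(2^\lambda-1)\,e(S,W)\ge3(1+\eps)\,\ex(W).
\end{equation}
Then there is a non-empty set $U\subseteq W$ such that, with $t=\ex(W)-\ex(W\setminus U)$,
\[ e(U,W\setminus U)-e(U,S)\le(1-1/\lambda)\,t , \]
and each of $t$, $e(U,W\setminus U)$ and $\mu(G[U])$ is at most $C$.
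\end{lemma}

\begin{proof}
If a component of $G[W]$ has at most one cycle, take it as $U$. Otherwise $\rho:=\ex(W)=e(W)-|W|$ is positive. For $U\subseteq W$ let
\[ g(U)=e(U)+e(U,S)-|U|,\qquad t(U)=e(U)+e(U,W\setminus U)-|U| . \]
We first find a non-empty set $U_0$ with $\lambda g(U_0)\ge t(U_0)$.

Let $K$ be the cubic multigraph obtained from the core of $G[W]$ by suppressing the vertices of degree 2. It has $2\rho$ vertices and $3\rho$ edges. For an edge $f$ of $K$, let $T_f$ consist of the internal vertices of the corresponding path, together with the trees hanging from them. The sets $T_f$ partition $W\setminus V(K)$, and no vertex of $K$ has a neighbour in $S$.

If $e(T_f,S)\ge2$ for some $f$, take $U_0=T_f$, for which $g\ge1$ and $t=1$. Otherwise call $f$ \emph{marked} if $e(T_f,S)=1$. The proportion of marked edges is $p=e(S,W)/(3\rho)$.

For $X\subseteq V(K)$, let $U(X)$ be the union of $X$ and the sets $T_f$ with $f$ meeting $X$. Let $e_K(X)$ count the edges of $K$ inside $X$, and let $j(X)$ count the marked edges meeting $X$. Then
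\[ g(U(X))=e_K(X)-|X|+j(X),\qquad t(U(X))=2|X|-e_K(X). \]
So the value of $\lambda g-t$ on $U(X)$ is
\begin{equation}\label{eq.F}
F(X)=\sum_{v\in X}(\lambda m_v-\lambda-2)+\sum_{f\text{ inside }X}c_f .
\end{equation}
Here $m_v$ is the number of ends of marked edges at $v$, and $c_f$ is 1 if $f$ is marked and $\lambda+1$ otherwise.

Map the infinite cubic tree onto a component of $K$ by a random covering map. To do so, send the root to a uniformly random vertex, and extend outwards by uniformly random bijections between the available ends of edges. Each edge of the tree is sent to a uniformly random edge of $K$, and we mark it if its image is marked. Define $F$ on the tree by~\eqref{eq.F}. A finite subtree $Y$ has
\[ F(Y)=\lambda(j(Y)-1)-|Y|-1 . \]

Fix a path $P$ in the tree with $M>(\lambda_0+1)/\eps$ vertices. At least $2M$ edges meet $P$, and for $i\ge1$ at least $2^iM$ edges have their nearer end at distance $i$ from $P$. For each marked edge with $i<\lambda$, add to $P$ the $i$ vertices which connect it to $P$. The resulting tree $Y$ has bounded size, and
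\[ \E F(Y)\ge pM\Big(2\lambda+\sum_{1\le i<\lambda}2^i(\lambda-i)\Big)-M-\lambda-1 . \]
The expression in brackets equals $2(2^\lambda-1)$ at integers $\lambda$, and is linear between them. By convexity it is always at least $2(2^\lambda-1)$. Hence~\eqref{eq.cond} gives $\E F(Y)\ge\eps M-\lambda-1>0$. Fix an outcome with $F(Y)>0$.

Let $n_v$ be the number of vertices of $Y$ above $v$, and put $X_i=\{v:n_v\ge i\}$ for $i\ge1$. At most $\min\{n_u,n_v\}$ edges of $Y$ lie above a given edge $uv$ of $K$, and this holds for loops too. Since $c_f\ge0$, we get $\sum_iF(X_i)\ge F(Y)>0$. So some $X_i$ has $F(X_i)>0$, and we take $U_0=U(X_i)$.

In either case $t(U_0)$, $e(U_0,W\setminus U_0)$ and the number of components of $G[U_0]$ are bounded. Form $U$ by adding to $U_0$ all the tree components of $G[W\setminus U_0]$. Each of these has a neighbour in $U_0$. So this does not increase any of the three quantities, and it does not decrease $g$. Now $G[W\setminus U]$ has no tree component, and therefore $t(U)=\ex(W)-\ex(W\setminus U)=t$. Consequently
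\[ e(U,W\setminus U)-e(U,S)=t-g(U)\le(1-1/\lambda)t . \]
Finally, $\mu(G[U])$ is at most $t$ plus the number of components of $G[U]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cubic}]
Put $\alpha=1-1/\Lambda$. For $\lambda>1$, the derivative of $\log(1-1/\lambda)$ with respect to $\log(2^\lambda-1)$ is
\[ \frac{1-2^{-\lambda}}{\lambda(\lambda-1)\log2}, \]
which decreases with $\lambda$. Let $\kappa\in(0,1)$ be its value at $\Lambda$. By concavity,
\begin{equation}\label{eq.tangent}
1-\frac1\lambda\le\alpha\Big(\frac{2^\lambda-1}{2^\Lambda-1}\Big)^\kappa\qquad(\lambda>1).
\end{equation}
Fix $\eps>0$, and let
\[ c=\alpha\Big(\frac{3(1+\eps)}{2(2^\Lambda-1)}\Big)^\kappa . \]

We build the first $k-1$ parts in turn, each with its prescribed size. Let $S$ be the part under construction and $W$ the set of unassigned vertices. Write $b=e(S,W)$ and $\rho=\ex(W)\le n/2$, and consider
\[ \Phi=\max\{b,2\eps n\}^{1+\kappa}+c\rho^{1+\kappa}. \]

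If $b\le\eps n$, move any one vertex from $W$ to $S$. For large $n$ this does not increase $\Phi$. If $b>\eps n$, let $\lambda\ge1$ be least such that~\eqref{eq.cond} holds; this is bounded in terms of $\eps$. Move the set $U$ given by Lemma~\ref{lem.move}. Then $\rho$ falls by $t$, and $b$ changes by some $\Delta\le(1-1/\lambda)t$.

If $\Delta\le0$, then $\Phi$ does not increase. Otherwise $\lambda>1$, so~\eqref{eq.cond} is an equality, and~\eqref{eq.tangent} gives $\Delta\le c(\rho/b)^\kappa t$. Since $\Delta$ and $t$ are bounded and $\kappa<1$, the increase in $\Phi$ is at most
\[ (1+\kappa)(b^\kappa\Delta-c\rho^\kappa t)+O_\eps(1)\le O_\eps(1). \]

If moving $U$ would make $S$ too large, we instead move a subset $U'$ of exactly the size required. We can choose it with $e(U',W\setminus U')=O_\eps(\log n)$. Indeed, $e(U,W\setminus U)$ is bounded, and $G[U]$ is a forest together with boundedly many edges. A forest of bounded degree has a vertex ordering in which $O(\log n)$ edges leave each initial segment: list the trees consecutively, and in each tree list a centroid and then, recursively, its branches.

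Let $b_i$ and $\rho_i$ be the values of $b$ and $\rho$ when the $i$th part is complete, and let $\rho_0=\ex(G)$. There are at most $n$ moves, so
\[ b_i^{1+\kappa}\le(2\eps n)^{1+\kappa}+c(\rho_{i-1}^{1+\kappa}-\rho_i^{1+\kappa})+o(n^{1+\kappa}). \]
The vertices left over form the $k$th part. Summing over $i$ and using H\"older's inequality, we obtain
\[ w_k(G)\le\sum_{i<k}b_i\le\big(c(k-1)^\kappa\big)^{1/(1+\kappa)}\ex(G)+2\eps kn+o(n). \]
The assumption on $k$ gives $c(k-1)^\kappa\le(1+\eps)^\kappa\alpha^{1+\kappa}$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.min}]
For large $k$, Theorem~\ref{thm.section}(a) gives
\[ \liminf_n q_r^-(n)\ge\frac2r+\frac{h_r}{r\log k}-\frac1k>\frac2r . \]

For the explicit bounds we use Theorem~\ref{thm.cubic} with $\Lambda=8$ and $k=149$, which is allowed since $\frac23\cdot\frac78\cdot255>148$. A cubic graph has a 149-section which cuts at most $7n/16+o(n)$ of its $3n/2$ edges. This partition has score at least $\frac{17}{24}-\frac1{149}-o(1)$.

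Now let $G$ be $r$-regular with $r\ge4$. Consider the edge weightings with values in $[0,1]$ and total weight 3 at every vertex. These form a non-empty polytope, and we take an extreme point. The incidence vectors of its fractional edges are linearly independent, and no vertex meets exactly one fractional edge. So these edges form vertex-disjoint odd cycles, say $t$ of them.

Take the edges of weight 1 together with a maximum matching of each of these cycles. This gives a spanning subgraph with $t$ vertices of degree 2 and all others of degree 3. Its excess is $(n-t)/2$. By Theorem~\ref{thm.cubic}, some 149-section keeps at least $n+(n-t)/16-o(n)$ edges inside its parts. If $t\le n/17$, this is at least $18n/17-o(n)$, as required.

Suppose instead that $t>n/17$, and put $M=\lceil n^{1/4}\rceil$. All but $o(n)$ of the cycles have at most $2M$ vertices. Apply Lemma~\ref{lem.merge}, with $s=2M$ and these cycles, to the union of the components of $G$ with at least $M$ vertices. Make each other component $C$ a part, and note that it contains at least $2|C|$ edges. All parts have size $O(\sqrt n)$, and together they contain at least $n+t-o(n)$ edges. So $q^*(G)\ge\frac{36}{17r}-o(1)$ in this case.
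\end{proof}

\section{Concluding remarks}

We have seen that (a) random regular graphs are asymptotically the hardest to cut into many parts, and the least modular at high resolution; and (b) the spanning tree bound $2/r$ is never the limit of the minimum modularity for $r\ge3$. In particular, for a large cubic network a modularity score of $0.70$ says nothing about community structure, since the degrees alone force it.

Our proof of Theorem~\ref{thm.section}(a) gives no useful rate for the error term. For $r=3$, Theorem~\ref{thm.cubic} does: every large cubic graph has a $k$-section whose parts contain at least $n+n/(2\log_2k+O(1))$ edges. It would be interesting to have such a bound for every $r$, and to find the next term.

The question from~\cite{MS} remains open at any fixed resolution, including $\gamma=1$. Our method relies on every cycle having nearly the same price $\log k$, which fails when the number of parts is small. Still, Theorem~\ref{thm.res} suggests the following answer.

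\begin{conj}
For each $r\ge3$, the difference $q^*(\Gr)-q_r^-(n)$ tends to $0$ in probability.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AKS}
Agdur, V., Kam\v{c}ev, N.\ \& Skerman, F.\ (2023)
Universal lower bound for community structure of sparse graphs.
{\em Preprint}.

\bibitem{Alon}
Alon, N.\ (1997)
On the edge-expansion of graphs.
{\em Combinatorics, Probability and Computing}, \textbf{6}, 145--152.

\bibitem{AHL}
Alon, N., Hoory, S.\ \& Linial, N.\ (2002)
The Moore bound for irregular graphs.
{\em Graphs and Combinatorics}, \textbf{18}, 53--57.

\bibitem{DMS}
Dembo, A., Montanari, A.\ \& Sen, S.\ (2017)
Extremal cuts of sparse random graphs.
{\em Annals of Probability}, \textbf{45}, 1190--1217.

\bibitem{JLR}
Janson, S., {\L}uczak, T.\ \& Ruci\'nski, A.\ (2000)
{\em Random Graphs}. Wiley.

\bibitem{JST}
Janzer, O., Sudakov, B.\ \& Tomon, I.\ (2022)
Small subgraphs with large average degree.
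{\em arXiv:2207.02170}.

\bibitem{LM}
Lichev, L.\ \& Mitsche, D.\ (2022)
On the modularity of 3-regular random graphs and random graphs with given degree sequences.
{\em Random Structures \& Algorithms}, \textbf{61}; arXiv:2007.15574.

\bibitem{MM}
Marinari, E.\ \& Monasson, R.\ (2004)
Circuits in random graphs: from local trees to global loops.
{\em arXiv:cond-mat/0407253}.

\bibitem{MMS}
Marinari, E., Monasson, R.\ \& Semerjian, G.\ (2005)
An algorithm for counting circuits: application to real-world and random graphs.
{\em arXiv:cond-mat/0507525}.

\bibitem{MaSe}
Marinari, E.\ \& Semerjian, G.\ (2006)
On the number of circuits in random graphs.
{\em arXiv:cond-mat/0603657}.

\bibitem{MS}
McDiarmid, C.\ \& Skerman, F.\ (2018)
Modularity of regular and treelike graphs.
{\em Journal of Complex Networks}, \textbf{6}, 596--619.

\bibitem{MSsurvey}
McDiarmid, C.\ \& Skerman, F.\ (2025)
Modularity and random graphs.
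{\em arXiv:2509.22066}.

\bibitem{MP}
Monien, B.\ \& Preis, R.\ (2006)
Upper bounds on the bisection width of 3- and 4-regular graphs.
{\em Journal of Discrete Algorithms}, \textbf{4}, 475--498.

\bibitem{NG}
Newman, M.~E.~J.\ \& Girvan, M.\ (2004)
Finding and evaluating community structure in networks.
{\em Physical Review E}, \textbf{69}, 026113.

\bibitem{RB}
Reichardt, J.\ \& Bornholdt, S.\ (2006)
Statistical mechanics of community detection.
{\em Physical Review E}, \textbf{74}, 016110.

\bibitem{Ruozzi}
Ruozzi, N.\ (2012)
The Bethe partition function of log-supermodular graphical models.
{\em Advances in Neural Information Processing Systems}, \textbf{25}.

\bibitem{Wagner}
Wagner, D.~G.\ (2009)
Weighted enumeration of spanning subgraphs with degree constraints.
{\em Journal of Combinatorial Theory, Series B}, \textbf{99}, 347--357.

\end{thebibliography}

\end{document}
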